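\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\htc}{h_{\mathrm{tc}}}
\DeclareMathOperator{\scs}{scs}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\cost}{cost}
\newcommand\problem[3]{\par\medskip\noindent{\bfseries #1}\\
{\bfseries Instance}: #2\\ {\bfseries Goal}: #3\par\medskip}

\title{The tree-child hybridization number and shortest common supersequences are hard to approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well the minimum number of reticulations in a tree-child network displaying a set of phylogenetic trees can be approximated.
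First, we prove that for binary trees with $n$ leaves it is NP-hard to approximate this number within a factor $n^{1/2-\varepsilon}$, for every $\varepsilon>0$.
Then we turn to \textsc{Shortest Common Supersequence}, to which the problem is closely related.
We prove that, on inputs of size $N$, this problem cannot be approximated within $2^{\log^{1-\varepsilon}N}$ unless NP has quasi-polynomial-time algorithms, nor within $N^{o(1/\log\log N)}$ unless NP has subexponential-time algorithms.
This improves on the polylogarithmic bound of Jiang and Li from 1995, and it carries over to tree-child networks for caterpillar trees.
Lastly, we give a polynomial-time algorithm that displays any $m$ trees with $O(n^2\log n\log(nm))$ reticulations.
By the first result, it is NP-hard to lower the exponent $2$, even when $n^{3/2+\varepsilon}$ reticulations are known to suffice.
\end{abstract}

\section{Introduction}

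Different genes of the same species often have different evolutionary trees.
One cause is reticulation, such as hybridization or horizontal gene transfer, in which a lineage inherits material from more than one parent.
A history with such events is described by a phylogenetic network.
Given a set of gene trees, a parsimonious explanation is a network that displays all of them and has as few reticulations as possible.
Finding one is NP-hard already for two trees \cite{BS07}, and for larger sets of trees the problem has proved very difficult in practice.

For this reason much recent work restricts the class of networks.
For \emph{temporal} networks \cite{HLS13}, Borst, van Iersel, Jones and Kelk \cite{BIJK22} gave an algorithm with running time $5^k\cdot\mathrm{poly}(n,m)$ for $m$ binary trees with $n$ leaves, where $k$ is the number of reticulations.
A temporal solution need not exist, however, and deciding whether it does is NP-complete \cite{DL18,DIKL19}.
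The larger class of \emph{tree-child} networks \cite{CRV09} always contains a solution \cite{LS19}.
An optimal one can be found in $(8k)^k\cdot\mathrm{poly}(n,m)$ time \cite{IJJMZ22}, and the semi-temporal algorithm of \cite{BIJK22} interpolates between the two classes.

When $k$ is large, these exact algorithms have to give way to heuristics such as that of Zhang, Abhari, Colijn and Wu \cite{ZACW23}.
This raises the question whether any efficient method can guarantee a tree-child network that is close to optimal.
For two binary trees the answer is yes.
The tree-child restriction then costs nothing \cite{LS19}, and the optimum can be approximated within a factor $O(\log k\log\log k)$, while a constant factor is possible if and only if it is possible for \textsc{Directed Feedback Vertex Set} \cite{KILLSS12}.
For many trees, as far as we know, no lower bound beyond a polylogarithmic factor was available.

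In this paper we show that for many trees the answer is no.
It is NP-hard to distinguish sets of binary trees that can be displayed with $n^{3/2+\varepsilon}$ reticulations from sets that need $n^{2-\varepsilon}$ (Theorem~\ref{thm:main}).
Hence no polynomial-time algorithm has approximation ratio $n^{1/2-\varepsilon}$, unless $\mathrm{P}=\mathrm{NP}$.
The same then holds for non-binary trees, and for the semi-temporal problem when the temporal distance is not bounded.

Our proofs use the characterization of \cite{ZACW23}, by which a tree-child network is built in two stages.
One first orders the taxa and then finds, for each taxon, a common supersequence of certain strings.
The result above shows that the first stage is hard.
The second stage is the classical problem \textsc{Shortest Common Supersequence} \cite{Mai78}, and Bulteau and Zhang \cite{BZ23} showed that its restriction to permutations is a special case of the tree-child problem.
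Jiang and Li \cite{JL95} proved that \textsc{Shortest Common Supersequence} has no constant-factor approximation unless $\mathrm{P}=\mathrm{NP}$.
They also proved that, for some $\delta>0$, it has no $\log^\delta m$-approximation on $m$ strings unless NP has quasi-polynomial-time algorithms.
To our knowledge this bound has not been improved since.

Under the same assumption we raise it to $2^{\log^{1-\varepsilon}N}$, where $N$ is the total input length, even for permutations (Theorem~\ref{thm:scs}).
If NP does not have subexponential-time algorithms, we also exclude the ratio $N^{o(1/\log\log N)}$.
Like Jiang and Li, we amplify a constant gap by substituting strings for letters.
Their product substitutes a separately chosen string for each letter, which makes the number of strings explode.
Our contribution is to show that, after suitable preprocessing, it is enough to substitute each string into itself.

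The paper is organized as follows.
Section~\ref{sec:prelim} contains the definitions and the tools that we use.
In Section~\ref{sec:order} we prove the polynomial lower bound for binary trees.
In Section~\ref{sec:scs} we prove the lower bounds for supersequences and transfer them to caterpillars.
In Section~\ref{sec:upper} we show that about $n^2$ reticulations can always be achieved for polynomially many trees.
We end with some open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Trees and networks}

Let $X$ be a set of $n\ge2$ taxa.
A \emph{tree} on $X$ is a rooted binary tree with leaf set $X$.
We write $(\T_1,\T_2)$ for the tree whose root has the subtrees $\T_1$ and $\T_2$.
The \emph{cluster} of a vertex is the set of leaves below it.
A \emph{cherry} is a pair of leaves with the same parent, and a \emph{caterpillar} is a tree with only one cherry.

A \emph{network} on $X$ is a directed acyclic graph with a single root, of out-degree $2$, whose leaves are the elements of $X$ and have in-degree $1$.
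Each other vertex is either a \emph{tree vertex}, with in-degree $1$ and out-degree $2$, or a \emph{reticulation}, with in-degree at least $2$ and out-degree $1$.
The \emph{reticulation number} $r(\N)$ of a network $\N$ is the sum of $d^-(v)-1$ over its reticulations $v$, where $d^-(v)$ is the in-degree.
As usual, this is what we mean by the number of reticulations.

A network is \emph{tree-child} if every non-leaf vertex has a child that is not a reticulation.
It \emph{displays} a tree if it contains a subdivision of that tree.
For a set $T$ of trees on $X$, the \emph{tree-child hybridization number} $\htc(T)$ is the smallest reticulation number of a tree-child network that displays every tree in $T$.
Allowing larger out-degrees in the network does not change this number \cite{LS19}.

\problem{Minimum Tree-Child Hybridization}{A set $T$ of $m$ trees on $X$.}{Find a tree-child network $\N$ that displays $T$ and minimizes $r(\N)$.}

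\subsection{Lineage strings}

A string $w$ is a \emph{subsequence} of a string $S$ if it can be obtained from $S$ by deleting letters.
We then also say that $S$ \emph{contains} $w$.
For a set $W$ of strings, $\scs(W)$ is the length of a shortest string that contains all of them.

\problem{Shortest Common Supersequence}{A set $W$ of strings of total length $N$.}{Find a shortest string that contains every string in $W$.}

\begin{defn}
Let $\prec$ be a linear order on $X$ and let $\T$ be a tree on $X$.
For a vertex $v$, let $\tp(v)$ be the largest leaf in its cluster.
The vertices $v$ with $\tp(v)=y$ form a path that ends in $y$.
Each non-leaf vertex of this path has one child $v'$ off the path.
The \emph{lineage string} $s_\T(y)$ lists the leaves $\tp(v')$, from the bottom of the path upwards.
For a set of trees $T$, define
\[
\cost_T(\prec)=\sum_{y\in X}\scs\bigl(\{s_\T(y):\T\in T\}\bigr).
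\]
\end{defn}

\begin{exmp}
Let $\T=((a,b),(c,d))$ and $a\prec c\prec b\prec d$.
Then $s_\T(b)=a$ and $s_\T(d)=cb$, and the other two lineage strings are empty.
\end{exmp}

The next theorem is due to Zhang et al.\ \cite{ZACW23}; see also \cite[Section 3]{BZ23}, where the order and the strings are reversed.
It is closely related to the characterization by cherry picking sequences in \cite{LS19}.
We include the short argument, since both of our reductions depend on it.

\begin{thm}[\cite{ZACW23}]\label{thm:lts}
For every set $T$ of trees on $X$,
\[
\htc(T)=\min_\prec\cost_T(\prec)-n+1.
\]
Given an order and, for each $y$, a string $w_y$ containing all lineage strings of $y$, a tree-child network that displays $T$ and has at most $\sum_y|w_y|-n+1$ reticulations can be built in polynomial time.
\end{thm}

\begin{proof}
Suppose that the order and the strings are given.
We may assume that all letters of $w_y$ are smaller than $y$.
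Create a directed path that starts in a new vertex $r_y$, has one vertex for each letter of $w_y$ in reverse order, and ends in $y$.
From each vertex that represents a letter $x$, add an arc to $r_x$.
Every leaf $x$ except the largest occurs in a lineage string, so $r_x$ receives at least one arc.
Delete $r_y$ for the largest $y$ and suppress each $r_x$ of in-degree one.
The result is a tree-child network with $\sum_y|w_y|-n+1$ reticulations.
To display $\T$, fix an occurrence of each $s_\T(y)$ as a subsequence of $w_y$, and keep only the added arcs that belong to these occurrences.

Conversely, let $\N$ be a tree-child network that displays $T$.
Let each non-leaf vertex choose a child that is not a reticulation.
The chosen arcs partition the vertices into paths $P_y$, one ending in each leaf $y$, and every other arc ends in the first vertex of a path.
Put $x\prec y$ if the first vertex of $P_y$ precedes that of $P_x$ in a fixed topological order.
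Then $y$ is the largest leaf below any vertex of $P_y$.
Let $w_y$ list, from the bottom of $P_y$ upwards, a letter $x$ for each arc from $P_y$ to the first vertex of $P_x$.
These strings have total length $r(\N)+n-1$.

Take a subdivision of $\T\in T$ in $\N$ and extend it by a path up to the root of $\N$.
It contains every $P_y$ entirely, because all vertices of $P_y$ except the first have in-degree one.
So $s_\T(y)$ lists those arcs leaving $P_y$ that the subdivision uses, and it is a subsequence of $w_y$.
\end{proof}

\subsection{Lines in a finite plane}

Let $q$ be a prime.
For $p=(p_1,p_2)\in\F_q^2$, define the \emph{line}
\[
L(p)=\{(z,\,p_1z+p_2):z\in\F_q\}\subseteq\F_q^2.
\]
Two distinct points lie on at most one of these $q^2$ lines.
We use the following standard fact about two-point sampling \cite{CG89}.

\begin{lem}\label{lem:lines}
Let $Z\subseteq\F_q^2$ be non-empty, let $\mu=|Z|/q$, and choose $p\in\F_q^2$ uniformly at random.
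Then $L(p)$ misses $Z$ with probability at most $1/\mu$, and $|L(p)\cap Z|<\mu/2$ with probability at most $4/\mu$.
\end{lem}

\begin{proof}
Each point lies on $L(p)$ with probability $1/q$, and two distinct points both do so with probability at most $1/q^2$.
So $|L(p)\cap Z|$ has mean $\mu$ and variance at most $\mu$.
Now apply Chebyshev's inequality.
\end{proof}

\section{A polynomial lower bound for binary trees}\label{sec:order}

The reduction rests on the following observation.
Take sets of leaves $U$ and $V$ and two more leaves $b$ and $d$, and consider the subtrees $((u,b),(v,d))$ for all $u\in U$ and $v\in V$.
At the root of such a subtree, the larger leaf of one cherry meets the larger leaf of the other.
If $b$ is larger than all of $U$, or $d$ is larger than all of $V$, then at most $|U|+|V|$ different pairs meet in this way.
If $b$ is smaller than all of $U$ and $d$ is smaller than all of $V$, then $|U|\cdot|V|$ different pairs meet, and each of them adds to the cost.
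So these subtrees enforce a disjunction of two order constraints.

On its own this gadget is too weak, because moving a single leaf such as $b$ to the top of the order is cheap.
We therefore represent each element of an ordering problem by a whole plane of leaves, each of which can play both roles.
An ordering problem was also the starting point of the hardness proof for temporal networks in \cite{DL18}.

\subsection{The construction}

Let $A$ be a finite set.
A \emph{clause} is a condition ``$a<b$ or $c<d$'' on a linear order $<$ of $A$, where $\{a,c\}\cap\{b,d\}=\emptyset$.
We allow $a=c$ and $b=d$.

\begin{lem}\label{lem:clauses}
It is NP-hard to decide whether a given set of clauses is satisfied by some linear order.
\end{lem}

\begin{proof}
The problem \textsc{Betweenness} asks for a linear order in which, for each given triple $(a,b,c)$ of distinct elements, $b$ lies between $a$ and $c$.
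It is NP-complete \cite{Opa79}.
The condition for one triple is the conjunction of the clauses ``$a<b$ or $c<b$'' and ``$b<a$ or $b<c$''.
\end{proof}

Fix a non-empty set $\C$ of clauses on $A$ and a prime $q\ge288$, and put $s=|A|+|\C|$.
The set $X$ consists of a leaf $g$ and, for each $a\in A$, a \emph{group} of $q^2$ leaves $a_u$ with $u\in\F_q^2$.
Thus
\begin{equation}\label{eq:n}
q^2\le n\le sq^2.
\end{equation}
For $p\in\F_q^2$, write $p^+=p+(0,1)$.
For each clause ``$a<b$ or $c<d$'', each $p\in\F_q^2$ and each ordered pair of distinct points $u,v\in L(p)$, we define a \emph{quartet}
\[
Q=\bigl((a_u,b_p),(c_v,d_{p^+})\bigr).
\]
Its four leaves are distinct, since $u\ne v$, $p\ne p^+$ and $\{a,c\}\cap\{b,d\}=\emptyset$.
Fix an enumeration of $X\setminus\{g\}$, and let $x_1,\dots,x_{n-5}$ be the leaves outside $Q$ in the order of this enumeration.
We complete $Q$ to the tree
\[
\T_Q=(\cdots(((g,Q),x_1),x_2),\dots,x_{n-5}).
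\]
Let $T$ be the set of all trees $\T_Q$.
It has at most $|\C|q^4$ elements.

\subsection{Proof of correctness}

We first show that the cost of an order is governed by the pairs that meet at the roots of the quartets.

\begin{defn}
Let $\prec$ be an order on $X$.
The \emph{central pair} of a quartet $((x,x'),(y,y'))$ is the set $\{\max(x,x'),\max(y,y')\}$.
Let $z(\prec)$ be the number of distinct central pairs among all quartets of the construction.
\end{defn}

\begin{lem}\label{lem:central}
Every order satisfies $\cost_T(\prec)\ge z(\prec)$.
If $g$ is the largest leaf, then
\[
\cost_T(\prec)\le z(\prec)+2|\C|q^3+2(n-1).
\]
\end{lem}

\begin{proof}
If $\{x,y\}$ is a central pair with $x\prec y$, then $x$ occurs in a lineage string of $y$.
This proves the first inequality.

Suppose that $g$ is the largest leaf.
Its lineage string in $\T_Q$ consists of the largest leaf of $Q$ followed by $x_1\cdots x_{n-5}$.
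So two consecutive copies of the enumeration contain all lineage strings of $g$.

A non-empty lineage string of a leaf $y\ne g$ starts with the partner of $y$ in a cherry of $Q$.
It has at most one more letter, which is the partner of $y$ in the central pair.
Let $w_y$ list first all smaller leaves that form a cherry of some quartet with $y$, and then all smaller leaves that form a central pair with $y$.
This string contains all lineage strings of $y$.
Each clause gives at most $2q^3$ distinct cherries, so the strings $w_y$ have total length at most $2|\C|q^3+z(\prec)$.
\end{proof}

\begin{lem}\label{lem:yes}
If $\C$ is satisfiable, then $\htc(T)\le3sq^3$.
\end{lem}

\begin{proof}
Let $<$ satisfy $\C$.
Choose $\prec$ such that $g$ is largest and $a_u\prec b_v$ whenever $a<b$.
Consider a clause ``$a<b$ or $c<d$''.
Depending on which of its two conditions hold, its central pairs are all of the form $\{b_p,d_{p^+}\}$, all of the form $\{b_p,c_v\}$ with $v\in L(p)$, or all of the form $\{a_u,d_{p^+}\}$ with $u\in L(p)$.
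In each case there are at most $q^3$ of them.
By Lemma~\ref{lem:central} and Theorem~\ref{thm:lts},
\[
\htc(T)\le3|\C|q^3+2|A|q^2\le3sq^3.\qedhere
\]
\end{proof}

For the converse we have to deal with orders in which the groups are interleaved arbitrarily.

\begin{lem}\label{lem:no}
If $\C$ is not satisfiable, then $\htc(T)\ge q^4/320-n$.
\end{lem}

\begin{proof}
Let $\prec$ be any order on $X$.
For $a\in A$, let $\theta_a$ be the $\lceil q^2/3\rceil$-th largest leaf in the group of $a$.
Order $A$ according to the leaves $\theta_a$.
This order violates some clause ``$a<b$ or $c<d$'', so $\theta_a\succ\theta_b$ and $\theta_c\succ\theta_d$.
The sets
\[
U=\{u:a_u\succeq\theta_a\}\qquad\text{and}\qquad V=\{v:c_v\succeq\theta_c\}
\]
each contain at least $q^2/3$ points.

Call $p\in\F_q^2$ \emph{good} if $b_p\preceq\theta_b$ and $d_{p^+}\preceq\theta_d$, and moreover $L(p)$ contains at least $q/6$ points of $U$ and at least $q/6$ points of $V$.
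Each of the first two conditions fails for fewer than $q^2/3$ values of $p$.
By Lemma~\ref{lem:lines}, each of the last two fails for at most $12q$ values.
Since $q\ge288$, at least $q^2/3-24q\ge q^2/4$ values of $p$ are good.

For a good $p$ there are at least $\frac q6(\frac q6-1)\ge q^2/40$ ordered pairs of distinct points $u\in U\cap L(p)$ and $v\in V\cap L(p)$.
For each of them we have $a_u\succ b_p$ and $c_v\succ d_{p^+}$, so $\{a_u,c_v\}$ is a central pair.
Different values of $p$ give different pairs $(u,v)$, because two points lie on at most one line.
Each set $\{a_u,c_v\}$ arises from at most two ordered pairs.
Hence
\[
z(\prec)\ge\frac12\cdot\frac{q^2}{4}\cdot\frac{q^2}{40}=\frac{q^4}{320}.
\]
The claim follows from Lemma~\ref{lem:central} and Theorem~\ref{thm:lts}.
\end{proof}

\begin{thm}\label{thm:main}
For every $0<\varepsilon<1/4$ it is NP-hard to distinguish, for a set $T$ of binary trees with $n$ leaves, between
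\[
\htc(T)\le n^{3/2+\varepsilon}\qquad\text{and}\qquad\htc(T)\ge n^{2-\varepsilon}.
\]
Consequently, unless $\mathrm{P}=\mathrm{NP}$, there is no $\delta>0$ for which \textsc{Minimum Tree-Child Hybridization} has a polynomial-time approximation algorithm with ratio $n^{1/2-\delta}$, or with ratio $\htc(T)^{1/3-\delta}$.
\end{thm}

\begin{proof}
Fix an integer $K>1/\varepsilon$.
Given a set of clauses, apply the construction with a prime $q$ between $s^K$ and $2s^K$.
This takes polynomial time.
We may assume that $s$ exceeds any given constant, as smaller instances can be solved directly.
By \eqref{eq:n} we have $s\le n^{1/(2K)}$, $q^3\le n^{3/2}$ and $q^4\ge n^2/s^2\ge n^{2-1/K}$.

If the clauses are satisfiable, Lemma~\ref{lem:yes} gives
\[
\htc(T)\le3n^{3/2+1/(2K)}\le n^{3/2+\varepsilon}.
\]
Otherwise, Lemma~\ref{lem:no} gives
\[
\htc(T)\ge n^{2-1/K}/320-n\ge n^{2-\varepsilon}.
\]
The first statement now follows from Lemma~\ref{lem:clauses}.
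If $\varepsilon$ is small enough in terms of $\delta$, then an algorithm with either of the two ratios returns fewer than $n^{2-\varepsilon}$ reticulations in the first case, and so it distinguishes the cases.
\end{proof}

\section{An almost polynomial lower bound for supersequences}\label{sec:scs}

In Section~\ref{sec:order} all supersequences were easy to find and the difficulty lay in the order.
We now show that the supersequence stage is hard by itself.

We start from a constant gap given by \textsc{Vertex Cover}.
The first step turns it into a family of strings such that, in the negative case, a short string contains only a tiny fraction of the family.
The second step raises each string to the $t$-th power by substituting it into itself.
From a short supersequence of these powers we will extract a collection of short strings that together contain the entire family.
The collection will be too small for this to be possible.

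\subsection{Powers of strings}

\begin{defn}
Let $w=w_1\cdots w_d$ be a non-empty string over an alphabet $\Sigma$.
We define its \emph{powers} $w^{(j)}$, which are strings over $\Sigma^j$.
The string $w^{(0)}$ has one letter, the empty tuple.
The string $w^{(j)}$ is obtained from $w^{(j-1)}$ by replacing each letter $x$ with $(x,w_1)\cdots(x,w_d)$.
\end{defn}

For example, $(ab)^{(2)}=(a,a)(a,b)(b,a)(b,b)$.
We have $|w^{(t)}|=|w|^t$, and if $w$ has no repeated letters then neither does $w^{(t)}$.
If $S$ contains $w$, then $S^{(t)}$ contains $w^{(t)}$.
Therefore
\begin{equation}\label{eq:power}
\scs\bigl(\{w^{(t)}:w\in W\}\bigr)\le\scs(W)^t.
\end{equation}
The following lemma provides a bound in the other direction.

\begin{lem}\label{lem:power}
Let $W$ be a set of non-empty strings over $\Sigma$, and let $\ell,t\ge1$ be integers.
Suppose that for every collection of at most $t\ell^t$ strings, each of length at most $\ell$, some $w\in W$ is contained in none of them.
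Then $\scs(\{w^{(t)}:w\in W\})\ge\ell^t$.
\end{lem}

\begin{proof}
Suppose that a string $S_t$ over $\Sigma^t$ contains all the powers $w^{(t)}$ and that $|S_t|<\ell^t$.
For $j=t,\dots,1$ we construct a string $S_{j-1}$ over $\Sigma^{j-1}$ from $S_j$, as follows.

For each $x\in\Sigma^{j-1}$, list from left to right the positions of $S_j$ that hold a letter of the form $(x,a)$.
Cut this list into consecutive \emph{blocks} of $\ell$ positions, where the last block may be shorter.
A block is \emph{full} if it has $\ell$ positions.
Reading the second components $a$, each block spells a string over $\Sigma$ of length at most $\ell$.
At the last position of each full block of $x$, place a marker $x$.
Let $S_{j-1}$ be the string of all markers, read from left to right.

We have $|S_{j-1}|\le|S_j|/\ell$, so $S_0$ is empty.
The number of blocks of $S_j$ is at most $|S_j|<\ell^t$, so there are at most $t\ell^t$ blocks over all $j$.
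The blocks depend only on $S_t$.
By assumption, there is therefore a single string $w=w_1\cdots w_d\in W$ that is not contained in the string spelled by any block.

We claim that if $S_j$ contains $w^{(j)}$, then $S_{j-1}$ contains $w^{(j-1)}$.
Fix an occurrence of $w^{(j)}$ as a subsequence of $S_j$.
Each letter $x$ of $w^{(j-1)}$ corresponds to an occurrence of $(x,w_1)\cdots(x,w_d)$, which spans an interval of positions.
These intervals are disjoint and appear in the order of $w^{(j-1)}$.
By the choice of $w$, the occurrence for $x$ does not lie within one block of $x$.
So the block in which it starts is full and ends inside the interval.
The interval thus holds a marker $x$, which proves the claim.

Since $S_t$ contains $w^{(t)}$, it follows that $S_0$ contains the one-letter string $w^{(0)}$.
This is a contradiction.
\end{proof}

\subsection{A family of strings that is hard to cover}

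Let $\tau(G)$ be the minimum size of a vertex cover of a graph $G$.
We use the following well-known consequence of the PCP theorem; see for instance \cite{Has01}.

\begin{thm}\label{thm:vc}
There are rational constants $0<\alpha<\beta<1$ such that, for graphs $G$ with $\nu$ vertices, it is NP-hard to distinguish between $\tau(G)\le\alpha\nu$ and $\tau(G)\ge\beta\nu$.
\end{thm}

Let $G=(V,E)$ have $\nu$ vertices.
Let $U$ consist of the one-letter strings $v$ for $v\in V$ and the two strings $uv$ and $vu$ for each edge $\{u,v\}$.
Then $|U|\le\nu^2$.
The next lemma is a standard link between supersequences and covering problems (cf.\ \cite{Tim89,JL95}).

\begin{lem}\label{lem:vc}
$\scs(U)=\nu+\tau(G)$.
\end{lem}

\begin{proof}
If $C$ is a vertex cover, then listing $C$, then $V\setminus C$, and then $C$ again gives a common supersequence.
Conversely, a common supersequence contains every vertex, and the vertices that occur at least twice form a vertex cover.
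\end{proof}

Fix rational constants $c$ and $\gamma>0$ with
\[
1+\alpha<c<(1-2\gamma)(1+\beta).
\]
From now on we assume that $\nu$ is sufficiently large in terms of these constants.
Given an integer $t\ge1$, choose a prime $q$ between $(\nu+t)^5$ and $2(\nu+t)^5$, and put
\[
R=t\lceil8/\gamma\rceil,\qquad\ell=Rq\lceil c\nu\rceil.
\]
For large $\nu$, and uniformly in $t$, we have
\begin{equation}\label{eq:par}
\lceil c\nu\rceil\le(1-2\gamma)(1+\beta)\nu,\qquad\frac{2\nu^2}{\gamma q}\le q^{-1/2},\qquad\ell\le q^2.
\end{equation}
Choose a map $\varphi:\F_q\to U$ under which every string has at least $\lfloor q/|U|\rf\ge q/(2\nu^2)$ preimages.

Let $\Sigma=\{1,\dots,R\}\times\F_q\times V$.
We view this alphabet as $Rq$ disjoint copies of $V$, indexed by pairs $(i,z)$, and we fix an order of the copies.
Let $\mathbf p=(p^1,\dots,p^R)$ with each $p^i\in\F_q^2$.
For each copy $(i,z)$, write the string $\varphi(p^i_1z+p^i_2)$ in the letters of that copy.
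Let $w(\mathbf p)$ be the concatenation of these $Rq$ strings, and let $W$ be the set of all strings $w(\mathbf p)$.
No string in $W$ has a repeated letter.

\begin{lem}\label{lem:family}
\leavevmode
\begin{enumerate}
\item If $\tau(G)\le\alpha\nu$, then $\scs(W)\le Rq\lfloor(1+\alpha)\nu\rfloor$.
\item If $\tau(G)\ge\beta\nu$, then every string $B$ of length at most $\ell$ contains $w(\mathbf p)$ for at most a fraction $q^{-4t}$ of all $\mathbf p$.
\end{enumerate}
\end{lem}

\begin{proof}
For the first statement, concatenate one shortest common supersequence of $U$ for each copy and apply Lemma~\ref{lem:vc}.

For the second, let $B_{i,z}$ be the string over $V$ formed by the letters of $B$ in copy $(i,z)$.
Call the copy \emph{deficient} if $B_{i,z}$ fails to contain some string of $U$.
By Lemma~\ref{lem:vc}, a copy that is not deficient accounts for at least $(1+\beta)\nu$ letters of $B$.
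So by \eqref{eq:par}, at least $2\gamma Rq$ copies are deficient.
It follows that at least $\gamma R$ indices $i$ have at least $\gamma q$ deficient copies $(i,z)$, since otherwise the total would be less than $\gamma R\cdot q+R\cdot\gamma q$.

For such an index $i$, let
\[
Z_i=\{(z,y)\in\F_q^2:B_{i,z}\text{ does not contain }\varphi(y)\}.
\]
Then $|Z_i|\ge\gamma q\cdot q/(2\nu^2)$.
If $B$ contains $w(\mathbf p)$, then the line $L(p^i)$ misses $Z_i$.
For uniformly random $\mathbf p$, Lemma~\ref{lem:lines} and \eqref{eq:par} show that this has probability at most $2\nu^2/(\gamma q)\le q^{-1/2}$.
These events are independent for different $i$.
Hence $B$ contains $w(\mathbf p)$ with probability at most $q^{-\gamma R/2}\le q^{-4t}$.
\end{proof}

\subsection{The reduction}

A \emph{permutation} of an alphabet is a string in which each letter occurs exactly once.
Put $\lambda=c/(1+\alpha)>1$.

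\begin{lem}\label{lem:gap}
Given $G$ and $t$, one can compute in $(\nu+t)^{O(t)}$ time a set $P$ of permutations of an alphabet $\Gamma$ and an integer $Y$, with $2^t\le|\Gamma|\le Y$, such that:
\begin{enumerate}
\item if $\tau(G)\le\alpha\nu$, then $\scs(P)\le Y+|\Gamma|$;
\item if $\tau(G)\ge\beta\nu$, then $\scs(P)\ge\lambda^tY$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Gamma=\Sigma^t$ and $Y=(Rq\lfloor(1+\alpha)\nu\rfloor)^t$.
Fix an enumeration of $\Gamma$.
For each $w\in W$, extend $w^{(t)}$ to a permutation by appending the missing letters in the order of the enumeration.
Let $P$ be the resulting set.
We have $|\Gamma|=(Rq\nu)^t\le q^{2t}$ and $|P|\le q^{2R}=q^{O(t)}$, which gives the running time.

Suppose that $\tau(G)\le\alpha\nu$.
By Lemma~\ref{lem:family} and \eqref{eq:power}, the powers have a common supersequence of length at most $Y$.
Appending the enumeration gives a common supersequence of $P$.

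Suppose that $\tau(G)\ge\beta\nu$.
We have $t\ell^t\le q^{2t+1}<q^{4t}$.
By Lemma~\ref{lem:family} and the union bound, $W$ satisfies the hypothesis of Lemma~\ref{lem:power}.
Every common supersequence of $P$ contains all the powers, so $\scs(P)\ge\ell^t\ge\lambda^tY$.
\end{proof}

Write
\[
\mathrm{QP}=\bigcup_{d\ge1}\mathrm{DTIME}\bigl(2^{\log^dn}\bigr),\qquad
\mathrm{SUBEXP}=\bigcap_{\delta>0}\mathrm{DTIME}\bigl(2^{n^\delta}\bigr).
\]
The recently reported $2^{o(n)}$-time algorithms for 3-SAT (see \cite{KPSXZ26}) have running time $2^{n^{1-o(1)}}$, so they do not place NP in either class.

\begin{thm}\label{thm:scs}
The following hold for \textsc{Shortest Common Supersequence}, even when all input strings are permutations of the same alphabet.
\begin{enumerate}
\item For every $0<\varepsilon<1$, there is no polynomial-time approximation algorithm with ratio $2^{\log^{1-\varepsilon}N}$, unless $\mathrm{NP}\subseteq\mathrm{QP}$.
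\item There is no polynomial-time approximation algorithm with ratio $N^{o(1/\log\log N)}$, unless $\mathrm{NP}\subseteq\mathrm{SUBEXP}$.
\end{enumerate}
\end{thm}

\begin{proof}
In Lemma~\ref{lem:gap} the two cases differ by a factor of at least $\lambda^t/2$.
For $t\le\nu$, the size of the instance satisfies $t\le\log N=O(t\log\nu)$.

For the first statement, take $t=\lceil(\log\nu)^{2/\varepsilon}\rceil$.
Then $\log N=O(t^{1+\varepsilon/2})$, and therefore $\log^{1-\varepsilon}N=o(t)$.
For large $\nu$, the approximation ratio is thus smaller than the gap.
The algorithm would solve the problem of Theorem~\ref{thm:vc} in $2^{O(t\log\nu)}$ time, which is quasi-polynomial.

For the second statement, fix any $0<\delta<1$ and take $t=\lceil\nu^\delta\rceil$.
Then $\log\log N\ge\delta\log\nu$, so $\log N/\log\log N=O(t)$ and the approximation ratio is again $2^{o(t)}$.
The algorithm would solve the problem of Theorem~\ref{thm:vc} in $2^{O(\nu^\delta\log\nu)}$ time.
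Since $\delta$ is arbitrary, this implies $\mathrm{NP}\subseteq\mathrm{SUBEXP}$.
\end{proof}

\subsection{Caterpillars}

For a permutation $\pi=x_1\cdots x_d$ of $\Gamma$ and a new leaf $g$, define the caterpillar
\[
\T_\pi=(\cdots((g,x_1),x_2),\dots,x_d).
\]
The next lemma and its proof are due to Bulteau and Zhang \cite[Section 4]{BZ23}.
We restate the argument in our notation.

\begin{lem}[\cite{BZ23}]\label{lem:cat}
Let $P$ be a set of permutations of $\Gamma$ and let $T=\{\T_\pi:\pi\in P\}$.
Then $\htc(T)=\scs(P)-|\Gamma|$, and the minimum in Theorem~\ref{thm:lts} is attained by every order in which $g$ is largest.
\end{lem}

\begin{proof}
If $g$ is largest, then $s_{\T_\pi}(g)=\pi$ and all other lineage strings are empty, so the cost is $\scs(P)$.

Now take any order, with a common supersequence $w_y$ of the lineage strings of each $y$.
In each non-empty $w_y$ with $y\ne g$, replace the first letter by $y$.
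Concatenate all the strings in increasing order of $y$.
We claim that the result contains every $\pi\in P$, so that the order has cost at least $\scs(P)$.

Let $g=y_0\prec y_1\prec\dots\prec y_j$ be the letters of $g\pi$ that are larger than all letters before them, and write $\pi=\pi_0y_1\pi_1\cdots y_j\pi_j$.
The lineage string of $g$ is $\pi_0$, and that of $y_i$ is $y_{i-1}\pi_i$ for $i\ge1$.
So $w_g$ contains $\pi_0$, and the modified $w_{y_i}$ contains $y_i\pi_i$.
This proves the claim, and the lemma follows from Theorem~\ref{thm:lts}.
\end{proof}

\begin{thm}\label{thm:cat}
Both statements of Theorem~\ref{thm:scs} hold for \textsc{Minimum Tree-Child Hybridization} with $N=nm$, even when all trees are caterpillars and an optimal order of the leaves is given.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:cat} to the instances of Lemma~\ref{lem:gap}.
The two cases become $\htc(T)\le Y$ and $\htc(T)\ge(\lambda^t-1)Y$.
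The rest of the proof is the same as for Theorem~\ref{thm:scs}.
\end{proof}

\section{An upper bound on the number of reticulations}\label{sec:upper}

A tree-child network that displays all trees on $n$ leaves needs $\Theta(n^3)$ reticulations \cite{BZ23}.
We show that for polynomially many trees about $n^2$ are enough.
The negative instances of Theorem~\ref{thm:main} are therefore nearly as expensive as an instance of polynomial size can be.
The idea is to put a small hitting set for the large clusters at the top of the order, so that only few leaves have long lineage strings.

\begin{thm}\label{thm:upper}
Given $m$ trees with $n$ leaves, one can construct in polynomial time a tree-child network that displays them and has $O(n^2\log n\log(nm))$ reticulations.
\end{thm}

\begin{proof}
Let $H_0=X$.
For $1\le i\le\log_2n$, we construct a set $H_i$ that meets every cluster of size at least $2^i$ in the input trees.
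There are at most $nm$ such clusters.
Repeatedly add a leaf that lies in as many as possible of the clusters that are not yet met.
By averaging, each step meets at least a fraction $2^i/n$ of them.
Hence $|H_i|\le1+(n/2^i)\ln(nm)$.

Define the \emph{rank} of a leaf as the largest $i$ for which it lies in $H_i$.
Order the leaves by increasing rank, breaking ties arbitrarily.
If $y$ has rank $i$ and $\tp(v)=y$, then the cluster of $v$ has fewer than $2^{i+1}$ leaves, since otherwise it would contain a leaf of $H_{i+1}$.
So every lineage string of $y$ has fewer than $2^{i+1}$ letters.
All of them are contained in the string $w_y$ that consists of $2^{i+1}$ copies of an enumeration of $X$.
The strings $w_y$ have total length at most
\[
\sum_i|H_i|\cdot2^{i+1}n=O(n^2\log n\log(nm)).
\]
Now apply Theorem~\ref{thm:lts}.
\end{proof}

This bound is tight up to the logarithmic factors.
Applying Lemma~\ref{lem:no} to one fixed unsatisfiable set of clauses, with growing $q$, gives $O(n^2)$ trees that need $\Omega(n^2)$ reticulations.

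\section{Discussion}

The tree-child restriction was adopted to make the construction of networks from many trees tractable, and it does lead to practical exact algorithms when there are few reticulations.
Our results show that it does not lead to useful worst-case guarantees in polynomial time.
Choosing the order of the taxa and aligning the lineage strings are each hard to approximate, even when the other stage is easy.
The good performance of heuristics on real data must therefore come from properties of those data, and it would be interesting to identify them.

We have not determined the optimal approximation ratio, and we do not claim that the exponent $1/2$ in Theorem~\ref{thm:main} is best possible.
In particular, we do not know whether it is NP-hard to distinguish $\htc(T)\le n^{1+\varepsilon}$ from $\htc(T)\ge n^{2-\varepsilon}$.
Our instances also use many trees.
An open question is how the best ratio grows with $m$, starting from the polylogarithmic ratio for $m=2$.

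For \textsc{Shortest Common Supersequence}, the main remaining question is whether a ratio of $N^\delta$ is NP-hard for some $\delta>0$.
Our reduction falls short of this because each level of the power multiplies the gap by a constant and the size by a polynomial.

Finally, the gap in Theorem~\ref{thm:main} depends on the tree-child condition.
Without it, $O(n\log n)$ reticulations suffice to display any set of trees \cite{BS18}.
It would be useful to find a biologically meaningful class of networks that keeps the practical exact algorithms and can also be approximated well.

\end{document}
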